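# Accuracy dominance on arbitrary opinion sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finitely many propositions, the credence functions that are not accuracy dominated are exactly the probabilities. We study how far this theorem extends. We prove a complete class theorem for every lower semicontinuous proper scoring rule on every opinion set, without additivity, boundedness or measurability. We characterize the opinion sets on which an additive score vindicates probabilism, which settles the main problems left open by Kelley. We show that a continuous strictly proper score exists if and only if the opinion set is countable. Finally, we determine when accuracy dominance can vindicate countable additivity. For countable algebras, under stated regularity conditions, it can do so exactly when the space of worlds is σ-compact.

## 1. Previous results

For finite opinion sets, the dominance theorem is due to de Finetti [4] for the Brier score, and to Predd et al. [13] for additive continuous strictly proper scores. Joyce [6] made accuracy dominance an argument for probabilism. Pettigrew [12], Nielsen [10] and Pruss [15] removed additivity.

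The best results known to me for infinite opinion sets are the following.

* Schervish, Seidenfeld and Kadane [17] give sufficient conditions for countably many coherent forecasts to escape strict dominance.
* Kelley [8] treats countable weighted sums of one bounded score. She proves that incoherent credences are dominated by coherent ones, and proves the converse for partitions and under certain stability and finiteness hypotheses. She asks for which opinion sets the finite theorem holds, and whether the dominating credence can always be chosen undominated. Kelley and Neth [9] study the failure of the converse further.
* Nielsen [11] proves dominance theorems on arbitrary domains under propriety and continuity hypotheses. He stresses the difficulty of characterizing the suitable measures.
* Pruss [14] shows that strictly proper scores do not exist in several finitely additive settings, such as the power set of an infinite set. He constructs scores that are strictly proper for countably additive probabilities, but they do not support a dominance argument. He proposes net-valued scores and leaves their bearing on probabilism open.

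## 2. Definitions and new results

Let $W$ be a set of worlds. Let $\mathcal F\subseteq 2^W$ be an *opinion set* with at least one member other than $\varnothing$ and $W$. A *credence* is a point of $[0,1]^{\mathcal F}$, which carries the product topology. The credence $v_w$ assigns to each proposition its truth value at $w$.

A *charge* is a finitely additive probability $P$ on $2^W$, and $\bar P$ is its restriction to $\mathcal F$. These restrictions form the set $\mathcal P$ of *coherent* credences, which is compact and convex. For $f$ bounded below, put $E_Pf=\sup_N\int\min(f,N)\,dP$.

A *lottery* is a finitely supported probability. Write $\Delta(S)$ for the lotteries on $S\subseteq W$, and $\Delta=\Delta(W)$. We also regard lotteries as credences. Every charge agrees with a lottery on any given finite algebra, so $\Delta$ is dense in $\mathcal P$.

An *inaccuracy measure* is a map $I:[0,1]^{\mathcal F}\times W\to[0,\infty]$. Write $I(c)=I(c,\cdot)$.

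* $I$ is *proper* if $I(v_w,w)<\infty$ for all $w$, and $H(x):=E_xI(x)\le E_xI(c)$ for all lotteries $x$ and credences $c$.
* $I$ is *strictly proper* if $E_PI(\bar P)<E_PI(c)$ for all charges $P$ and all $c\ne\bar P$. It is *quasi-strictly proper* if the weak inequality always holds and is strict for incoherent $c$. For measurable scores on an algebra, these are the usual finitely additive notions.
* $I$ is *continuous*, or *lower semicontinuous* (lsc), if each $I(\cdot,w)$ has that property on $\mathcal P$.

For proper $I$, define
$$D(x,c)=E_xI(c)-H(x),\qquad R(c)=\inf_{x\in\Delta}D(x,c),$$
with $D(x,c)=\infty$ when $E_xI(c)=\infty$. Thus $R(c)=\infty$ exactly when $I(c)\equiv\infty$.

A credence $d$ *dominates* $c$ if $I(d)\le I(c)$ and $I(d)\ne I(c)$. It *strictly dominates* $c$ if the inequality is strict at every world. We call $c$ *admissible* if nothing dominates it, and *strictly admissible* if $I(d)\le I(c)$ implies $d=c$.

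We say that $I$ *(strictly) vindicates* $\mathcal Q\subseteq\mathcal P$ if every member of $\mathcal Q$ is strictly admissible and every other credence is (strictly) dominated by a member of $\mathcal Q$. The finite theorem asserts strict vindication of $\mathcal P$.

### Dominance on every opinion set

**Theorem A.** Let $\mathcal F$ be arbitrary.

1. Let $I$ be proper and lsc. For every credence $c$ there is an admissible coherent $p$ with
$$I(p)+R(c)\le I(c).$$
No credence achieves this with a constant larger than $R(c)$. Moreover, $c$ is admissible if and only if $I(c)=I(p)$ for some $p$ that is the limit of a net of lotteries $x_i$ with $D(x_i,p)\to0$.
2. Let $I$ be quasi-strictly proper. Suppose that, for each coherent $p$, the function $I(p)$ is bounded and
$$I(p,w)\le\liminf_{t\downarrow0}I((1-t)p+tv_w,w)\quad\text{for all }w.$$
Then every coherent credence is admissible. For every incoherent $c$ there are a coherent $p$ and $r>0$ with $I(p)+r\le I(c)$.

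Part 2 requires semicontinuity only along line segments, and only at one world at a time.

### Additive measures

Call $I$ *additive* if
$$I(c,w)=\sum_{A\in\mathcal F}s_A(v_w(A),c(A)).$$
Here each $s_A(i,\cdot):[0,1]\to[0,\infty]$ is continuous, $s_A(i,i)=0$, and $ts_A(1,r)+(1-t)s_A(0,r)$ is uniquely minimized at $r=t$. The scores may be unbounded and may vary with $A$, and $\mathcal F$ may be uncountable.

A proposition *separates* two worlds if it contains exactly one of them. The *width* of a family is the supremum, over pairs of worlds, of the number of its members that separate the pair.

**Theorem B.**

1. Every additive measure vindicates $\{c:R(c)=0\}$, which is a subset of $\mathcal P$.
2. Suppose $s_A=a_As$, with $a_A>0$ and $s$ bounded. The following are equivalent:
   * (i) every coherent credence is admissible;
   * (ii) every coherent credence has finite inaccuracy at some world;
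   * (iii) $\Gamma:=\sup_{w,w'}\sum_{A\text{ separates }w,w'}a_A<\infty$;
   * (iv) $I$ strictly vindicates $\mathcal P$.
3. Some additive measure vindicates $\mathcal P$ if and only if $\mathcal F$ is a countable union of families of finite width. For an algebra, this holds if and only if it is countable.
4. Let $I$ be additive on an uncountable algebra, and let $I_J$ be its partial sum over a finite $J\subseteq\mathcal F$. There are an incoherent $c$ and two worlds with the following property. For every coherent $q$ and all sufficiently large $J$, we have $I_J(q)>I_J(c)$ at one of the two worlds.

Parts 1 and 2 answer Kelley's two questions. Part 4 shows that replacing the infinite sum by its net of partial sums does not restore the theorem.

### Existence of strictly proper measures

**Theorem C.**

1. Let $I$ be proper and continuous. Suppose that $I$ is finite on $\mathcal P\times W$, or that $\sup_\Delta H<\infty$. Then there is a countable $\mathcal F_0\subseteq\mathcal F$ such that coherent credences that agree on $\mathcal F_0$ have the same inaccuracy at every world.
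2. A continuous strictly proper measure exists if and only if $\mathcal F$ is countable.
3. No strictly proper measure, continuous or not, exists if $\mathcal F$ contains either
   * an uncountable logically independent family, or
   * the propositions $\{\theta\le t\}$, $0<t<1$, for a surjection $\theta:W\to[0,1]$.

Every infinite σ-algebra contains an uncountable independent family, so part 3 extends Pruss's result on power sets. It also covers interval propositions about the bias of a coin, which is Kelley's uncountable example.

### Countable additivity

Now let $\mathcal F$ be an algebra that separates worlds, and identify $w$ with $v_w$. The closure $K$ of $W$ in $\{0,1\}^{\mathcal F}$ is the Stone space. The set $\mathcal P$ is then the set of Radon probabilities on $K$, with the weak\* topology. Let $\mathcal P_\sigma$ consist of the probabilities that are countably additive on $\mathcal F$.

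Call $I$ *tame* if it is proper, is jointly lsc on $\mathcal P\times W$, and satisfies $I(p)<\infty$ $p$-almost surely for each $p\in\mathcal P_\sigma$.

**Theorem D.**

1. Let $I$ be proper and lsc, with $\sup_\Delta H<\infty$. Then the admissible coherent credences are dense in $\mathcal P$ in total variation. Hence $I$ does not vindicate $\mathcal P_\sigma$ unless $\mathcal P_\sigma=\mathcal P$.
2. Let $\mathcal F$ be countable and let $W$ be analytic (for example, Borel) in $K$. The following are equivalent:
   * (i) $W$ is σ-compact;
   * (ii) some tame measure strictly vindicates $\mathcal P_\sigma$;
   * (iii) some tame measure makes every member of $\mathcal P\setminus\mathcal P_\sigma$ inadmissible.
3. Let $\mathcal F$ be a σ-algebra. Under any proper lsc measure, every strictly admissible credence is *discrete*, that is, a countable mixture of point masses. Some proper lsc measure vindicates $\mathcal P_\sigma$ if and only if every member of $\mathcal P_\sigma$ is discrete.

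The boundedness hypothesis in C(1) and D(1) is automatic if every discrete probability expects its own inaccuracy to be finite (Lemma 3).

## 3. Proof of Theorem A

The following lemma is used throughout. Its mixing step adapts the argument for generalized information projections of Topsøe [19] and Csiszár [3]. Characterizing admissibility by limits of Bayes procedures goes back to Blyth [1] and Stein [18].

**Lemma 1.** Let $I$ be proper and lsc, and let $S\subseteq W$. Let $f:S\to(-\infty,\infty]$ satisfy $H(x)\le E_xf$ for all $x\in\Delta(S)$. Let $(x_i)$ be a net in $\Delta(S)$ that converges to $p\in\mathcal P$, with $E_{x_i}f<\infty$ and
$$\varepsilon_i:=E_{x_i}f-H(x_i)\to0.$$
Then $I(p)\le f$ on $S$, $D(x_i,p)\to0$, and $p$ is admissible.

*Proof.* Fix $w\in S$ with $f(w)<\infty$, and fix $0<t<1$. Put $y_i=(1-t)x_i+t\delta_w$. By propriety,
$$
\begin{aligned}
(1-t)H(x_i)+tI(y_i,w)&\le(1-t)E_{x_i}I(y_i)+tI(y_i,w)\\
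&=H(y_i)\le E_{y_i}f\\
&=(1-t)(H(x_i)+\varepsilon_i)+tf(w).
\end{aligned}\tag{1}
$$
Hence $I(y_i,w)\le f(w)+\varepsilon_i/t$. Lower semicontinuity gives $I((1-t)p+tv_w,w)\le f(w)$. Letting $t\downarrow0$ gives $I(p,w)\le f(w)$. It follows that $D(x_i,p)\le\varepsilon_i\to0$.

Suppose $I(d)\le I(p)$. Then $D(x_i,d)\to0$. Apply the part already proved with $S=W$ and $f=I(d)$. It gives $I(p)\le I(d)$, so $d$ does not dominate $p$. ∎

**Proof of A(1).** If $R(c)=\infty$, take $p=v_w$. Lemma 1 applies to the constant net $\delta_w$ with $f=I(v_w)$.

If $R(c)<\infty$, choose lotteries with $D(x_n,c)\to R(c)$. By compactness, a subnet converges to some $p\in\mathcal P$. Apply Lemma 1 with $S=W$ and $f=I(c)-R(c)$.

In both cases $p$ is admissible, satisfies the stated inequality, and is a limit of lotteries with $D(x_i,p)\to0$. If $c$ is admissible, then $I(c)=I(p)$. Conversely, any such limit $p$ is admissible, by Lemma 1 with $f=I(p)$.

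Finally, $I(d)+r\le I(c)$ implies $D(x,c)\ge r$ for all $x$, so $r\le R(c)$. ∎

Note that an admissible $c$ has $R(c)=0$. If $0<R(c)<\infty$, then $p$ is strictly better wherever $I(c)$ is finite. If $R(c)=\infty$, then $v_w$ dominates $c$.

**Proof of A(2).** The charges form a compact set in the weak\* topology of $\ell^\infty(W)^*$. On this set,
$$H(P):=E_PI(\bar P)=\min_{q\in\mathcal P}E_PI(q)$$
is finite and upper semicontinuous, while $P\mapsto E_PI(c)$ is lsc.

Suppose $H(Q)\le E_Qf$ for all charges $Q$, with equality at $P$. Calculation (1), with $P$ in place of $x_i$ and $\varepsilon_i=0$, gives $I((1-t)\bar P+tv_w,w)\le f(w)$. Letting $t\downarrow0$ gives $I(\bar P)\le f$.

If $I(d)\le I(\bar P)$, this applies to $f=I(d)$. So every $\bar P$ is admissible.

Let $c$ be incoherent. We may assume $I(c)\not\equiv\infty$. The lsc function $E_QI(c)-H(Q)$ attains a finite minimum $r$ at some $P$, and $r>0$ by quasi-strict propriety. Take $f=I(c)-r$. ∎

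## 4. Proof of Theorem B

An additive measure is proper term by term. It is lsc because it is the supremum of its finite partial sums. Put
$$d_A(t,r)=ts_A(1,r)+(1-t)s_A(0,r)-\min_u\,[ts_A(1,u)+(1-t)s_A(0,u)].$$
This is convex in $t$, nonnegative, and zero only at $t=r$. Hence $d_A(t_n,r)\to0$ implies $t_n\to r$. Whenever $E_xI(c)<\infty$,
$$D(x,c)=\sum_A d_A(x(A),c(A)).\tag{2}$$
We also use the standard fact that $s_A(0,\cdot)$ is increasing and $s_A(1,\cdot)$ is decreasing.

**Proof of B(1).** Suppose $D(x_n,c)\to0$. By (2), $x_n\to c$, so $c$ is coherent. If $I(d)\le I(c)$, then $D(x_n,d)\to0$, so $x_n\to d$ and $d=c$. Thus $R(c)=0$ implies strict admissibility.

If $R(c)>0$, Theorem A gives an admissible $p$ that dominates $c$, and $R(p)=0$. ∎

For $0<\eta<1/2$, put $b_A(\eta)=\min\{s_A(0,\eta),s_A(1,1-\eta)\}>0$.

**Lemma 2.** If every coherent credence has finite inaccuracy at some world, then for some $\eta$,
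$$\sup_{w,w'}\sum_{A\text{ separates }w,w'}b_A(\eta)<\infty.$$

*Proof.* Suppose not. For $k\ge1$ put $\eta_k=2^{-k-1}$, and choose $w_k,w_k'$ for which the sum with $\eta=\eta_k$ is at least $k$. The credence
$$p=\sum_k\eta_k(v_{w_k}+v_{w_k'})$$
is coherent. If $A$ separates $w_k$ and $w_k'$, then $\eta_k\le p(A)\le1-\eta_k$. So $A$ contributes at least $b_A(\eta_k)$ to $I(p,w)$ at every world $w$. Thus $I(p)\ge k$ for all $k$, a contradiction. ∎

**Proof of B(2).** The implications (iv)⇒(i)⇒(ii) are immediate, and Lemma 2 gives (ii)⇒(iii).

Assume (iii). By convexity and the density of lotteries,
$$\sum_Aa_A|p(A)-q(A)|\le\Gamma\qquad(p,q\in\mathcal P).\tag{3}$$
Let $g(r)=s(0,r)-s(1,r)$, a continuous real function on $[0,1]$. Expanding the definition of $d_A$ gives
$$d_A(t,r)\le d_A(t,r)+d_A(r,t)=a_A(t-r)(g(t)-g(r)).\tag{4}$$
Since $s_A(i,r)=d_A(i,r)$, it follows that $I\le2\|g\|_\infty\Gamma$ on $\mathcal P\times W$.

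For each $\varepsilon>0$, uniform continuity gives $M_\varepsilon$ with $|g(t)-g(r)|\le\varepsilon+M_\varepsilon|t-r|$. By (2)–(4), for coherent $p$,
$$D(x,p)\le\varepsilon\Gamma+M_\varepsilon\sum_Aa_A(x(A)-p(A))^2.$$
By (3), the convex set $\{x-p:x\in\Delta\}$ is bounded in the weighted Hilbert space $\ell^2(\mathcal F,a)$. Zero lies in its coordinatewise closure, hence in its weak closure, and hence, by Mazur's theorem, in its norm closure. So $R(p)\le\varepsilon\Gamma$ for every $\varepsilon$, and $R(p)=0$.

By B(1), all coherent credences are strictly admissible, and incoherent ones have $R(c)>0$. The credence supplied by A(1) has finite inaccuracy everywhere, so it strictly dominates $c$. ∎

**Proof of B(3).** If an additive measure vindicates $\mathcal P$, Lemma 2 applies. The families $\{A:b_A(\eta)\ge1/n\}$ then have finite width and cover $\mathcal F$.

Conversely, partition $\mathcal F$ into families $\mathcal F_n$ of finite widths $k_n$. Use the Brier score with weight $2^{-n}/(1+k_n)$ on $\mathcal F_n$. Then $\Gamma\le1$, and B(2) applies.

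Now let $\mathcal F$ be an algebra that is such a union. Fix $A_0\in\mathcal F$ separating two worlds $w,w'$. Only countably many members separate $w$ and $w'$. The map $B\mapsto B\mathbin\triangle A_0$ injects the remaining members into these. So $\mathcal F$ is countable. Conversely, a countable family is a countable union of singletons, each of width at most one. ∎

**Proof of B(4).** Choose $A\in\mathcal F$, $w\in A$ and $w'\notin A$. Put $p=(v_w+v_{w'})/2$. Let $c$ agree with $p$ except that $c(A)=3/4$. It is incoherent, since $c(W\setminus A)=1/2$.

If $q=p$, then $I_J(q,w)>I_J(c,w)$ whenever $A\in J$.

If $q\ne p$ is coherent, choose $E$ with $q(E)\ne p(E)$. Replacing $E$ by its complement if necessary, uncountably many $B\in\mathcal F$ are disjoint from $E$. For each such $B$, the credences $q$ and $p$ differ at $B$ or at $B\cup E$. So they differ at uncountably many propositions.

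For $J\ni A$, the average of $I_J(q)-I_J(c)$ over $w,w'$ equals
$$\sum_{B\in J}d_B(p(B),q(B))-d_A(1/2,3/4).$$
Uncountably many of the summands are positive, so this tends to infinity as $J$ increases. ∎

### Further consequences for Kelley's paper

**The point-finite conjecture.** Kelley conjectures that her results for the Brier score hold for all weighted bounded scores. Her equivalence theorem extends by B(2). The other result concerns a countable opinion set in which each world lies in finitely many propositions. It says that a credence $c=\sum_j\lambda_jv_{w_j}$ with finite inaccuracy at some world is admissible.

To extend it, note that $\sum_As_A(0,c(A))<\infty$ and that $I(c)$ is finite everywhere. Let $x_n$ move all the mass of the terms $j>n$ to $w_1$. Then $x_n\to c$. For $A\not\ni w_1$ we have $0\le x_n(A)\le c(A)$, so $d_A(x_n(A),c(A))\le s_A(0,c(A))$. By (2), (4) and dominated convergence, $R(c)=0$.

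**Integral scores.** Kelley also asks for an undominated dominator when $I(c,w)=B(v_w,c)$, where $B$ integrates a bounded Bregman divergence against a finite measure on $\mathcal F$. Csiszár's theorem [3], as quoted in her appendix, applies to any convex set $\mathcal E$ of measurable credences. It gives $\pi$ such that
$$B(x,c)\ge\inf_{\mathcal E}B(\cdot,c)+B(x,\pi)\qquad(x\in\mathcal E),$$
and every minimizing sequence converges to $\pi$ in measure.

Take $\mathcal E=\Delta$ and a minimizing sequence $x_n\to\pi$ almost everywhere. Then $\pi$ agrees almost everywhere with any cluster point of $(x_n)$ in $\mathcal P$. If $c$ is not almost everywhere equal to a coherent credence, Fatou's lemma makes the infimum positive, so $\pi$ strictly dominates $c$. If $I(d)\le I(\pi)$, then $B(x_n,d)\le B(x_n,\pi)\to0$, and Fatou's lemma gives $d=\pi$ almost everywhere. So $\pi$ is undominated.

**A correction.** The first proposition of [8, §4.4] (arXiv version) states that no coherent credence on a compact opinion space is strictly dominated. This is false. Take disjoint sets $B_n$ of sizes $4^n$, for $n\ge1$. Let the worlds be the sets contained in a single $B_n$, and let the propositions be $\{w:i\in w\}$. This space is compact. The coherent credence $\sum_n2^{-n}v_{B_n}$ has infinite Brier score everywhere, while $v_\varnothing$ has finite Brier score everywhere.

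## 5. Proof of Theorem C

**Lemma 3.** If $I$ is proper and $E_PI(\bar P)<\infty$ for every discrete $P$, then $\sup_\Delta H<\infty$.

*Proof.* Otherwise choose lotteries with $H(x_k)\ge4^k$ and put $P=\sum_k2^{-k}x_k$. Then $E_PI(\bar P)\ge2^{-k}H(x_k)\ge2^k$ for all $k$. ∎

**Proof of C(1).** The idea is that the scores at different worlds are partial derivatives of one function. Equality of mixed differences then transfers countable dependence from a few worlds to all worlds.

*Step 1.* There are a countable $Z\subseteq W$ and a credence $\nu$ in the closure of $\Delta(Z)$ such that $I(\nu)$ is finite everywhere.

If $I$ is finite on $\mathcal P\times W$, any singleton $Z$ will do. If $M=\sup_\Delta H<\infty$, choose lotteries with $H(x_n)\to M$. Let $Z$ be the union of their supports and let $\nu$ be a cluster point. Lemma 1 with $f\equiv M$ gives $I(\nu)\le M$.

By the Stone–Weierstrass theorem, a continuous map $\mathcal P\to[0,\infty]\cong[0,1]$ depends on only countably many coordinates. Choose a countable $\mathcal F_0$ that determines $I(\cdot,u)$ on $\mathcal P$ for every $u\in Z$.

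*Step 2.* Fix $w\in W$ and $z\in\Delta(Z)$. For $p\in\mathcal P$ and $s,t\ge0$, put
$$p_{s,t}=\frac{p+sv_w+tz}{1+s+t},\qquad\alpha_p(s,t)=I(p_{s,t},w),\qquad\beta_p(s,t)=E_zI(p_{s,t}).$$
Both functions are jointly continuous in $(p,s,t)$. Also $\alpha_p$ is finite for $s>0$, and $\beta_p$ is finite for $t>0$. In the bounded case this follows from
$$s\alpha_p\le(1+s+t)M,\qquad t\beta_p\le(1+s+t)M,\tag{5}$$
which hold when $p$ is a lottery and extend by continuity.

For a lottery $x$, let $h(s,t)=(1+s+t)H(x_{s,t})$. For positive arguments, propriety gives
$$h(s',t')\le h(s,t)+(s'-s)\alpha_x(s,t)+(t'-t)\beta_x(s,t).$$
Exchanging the two points gives a matching lower bound. By continuity, $h$ is therefore $C^1$ with gradient $(\alpha_x,\beta_x)$. Computing its mixed difference over a rectangle in $(0,\infty)^2$ in two ways gives
$$\int_{s_0}^{s_1}[\alpha_p(s,t_1)-\alpha_p(s,t_0)]\,ds=\int_{t_0}^{t_1}[\beta_p(s_1,t)-\beta_p(s_0,t)]\,dt\tag{6}$$
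for $p=x$. The rectangle is compact and the integrands are jointly continuous, so both sides are continuous in $p$. Hence (6) holds for every $p\in\mathcal P$.

*Step 3.* Let $p,q\in\mathcal P$ agree on $\mathcal F_0$. Then $\beta_p=\beta_q$. Differentiating (6) in $s_1$ shows that $\alpha_p(s,t)-\alpha_q(s,t)$ is independent of $t>0$. By continuity it equals its value at $t=0$. So for $s>0$,
$$
I\Big(\frac{p+sv_w}{1+s},w\Big)-I\Big(\frac{q+sv_w}{1+s},w\Big)
=I\Big(\frac{p+sv_w+tz}{1+s+t},w\Big)-I\Big(\frac{q+sv_w+tz}{1+s+t},w\Big).
$$
Let $z\to\nu$. The limits are finite, by hypothesis or by (5). Then let $t\to\infty$. Both terms on the right tend to $I(\nu,w)<\infty$, so the two terms on the left are equal. Letting $s\downarrow0$ gives $I(p,w)=I(q,w)$. ∎

**Proof of C(2).** If $\mathcal F=\{A_k\}$ is countable, use $\sum_k2^{-k}(c(A_k)-v_w(A_k))^2$, the score considered by Walsh (see [8]). The series converges uniformly, so it is continuous and can be integrated termwise against any charge. It is therefore strictly proper.

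Conversely, let $I$ be continuous and strictly proper. Strict propriety forces $E_PI(\bar P)<\infty$, so Lemma 3 and C(1) apply. It also makes $p\mapsto I(p)$ injective. Hence the compact space $\mathcal P$ embeds in $[0,1]^{\mathcal F_0}$ and is metrizable, so $C(\mathcal P)$ is separable. The functions $p\mapsto p(A)$, for $A\in\mathcal F$, are at mutual distance one. So $\mathcal F$ is countable. ∎

**Proof of C(3).** We adapt the fragmentability argument from renorming theory (compare Ribarska [16]). Suppose $I$ is strictly proper. Let $\beta W$ be the compact space of ultrafilters on $W$, regarded as charges. For each $f:W\to[0,\infty]$, the map $u\mapsto E_uf$ is continuous on $\beta W$.

Write $H(P)=E_PI(\bar P)<\infty$, and put
$$\rho(u,u')=H\Big(\frac{u+u'}2\Big)-\frac{H(u)+H(u')}2.$$
Strict propriety gives $\rho(u,u')>0$ whenever $\bar u\ne\bar u'$.

Every nonempty $O\subseteq\beta W$ has a nonempty relatively open subset $O'$ with $\rho<\varepsilon$ on $O'\times O'$. Indeed, let $a=\inf_OH$, and choose $u_0\in O$ with $H(u_0)<a+\varepsilon$. Put
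$$O'=\{u\in O:E_uI(\bar u_0)<a+\varepsilon\}.$$
For $u,u'\in O'$, propriety gives $H((u+u')/2)<a+\varepsilon$, so $\rho(u,u')<\varepsilon$.

Let $\mathcal G\subseteq\mathcal F$ be the given family. Let $\pi:\beta W\to\{0,1\}^{\mathcal G}$ be restriction, with image $Y$. By compactness and Zorn's lemma, there is a minimal closed $L\subseteq\beta W$ with $\pi(L)=Y$.

Given a nonempty open $U\subseteq Y$, apply the preceding observation to $O=L\cap\pi^{-1}U$. Put $U'=Y\setminus\pi(L\setminus O')$. This set is open, lies in $U$, and is nonempty by minimality of $L$. Its preimage in $L$ lies in $O'$.

We can therefore choose decreasing nonempty open sets $U_n\subseteq Y$ such that $\rho<1/n$ on pairs from $L\cap\pi^{-1}U_n$, shrinking each one as we like before choosing the next. The intersection $\bigcap_nU_n$ has at most one point.

In the independent case, $Y=\{0,1\}^{\mathcal G}$. Choose each $U_n$ to be a cylinder. Together they constrain only countably many coordinates, so their intersection has more than one point.

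In the other case, $Y$ consists of the nondecreasing maps $(0,1)\to\{0,1\}$. Every nonempty open set contains a set $\{y:y(a)=0,\ y(b)=1\}$ with $a<b$. Choose $U_n$ of this form, with $a_n<a_{n+1}<b_{n+1}<b_n$. For $t\in\bigcap_n(a_n,b_n)$, both $1_{[t,1)}$ and $1_{(t,1)}$ lie in every $U_n$.

Both cases give a contradiction. ∎

## 6. Proof of Theorem D

We use two classical results.

* **Ekeland's principle** [5]. If $F$ is continuous and bounded below on a Banach space and $\varepsilon>0$, there is $f$ with $F(f+g)\ge F(f)-\varepsilon\|g\|$ for all $g$.
* **Hurewicz's theorem** [7, Theorem 21.18]. If an analytic subset $W$ of a Polish space is not $F_\sigma$, the space contains a Cantor set $C$ such that $C\setminus W$ is countable and dense in $C$.

### 6.1 Bounded entropy

The next lemma uses the method of Brøndsted and Rockafellar [2].

**Lemma 4.** Let $I$ be proper and lsc, and let $H$ be bounded on $\Delta(S)$. For every $\mu$ in the closure of $\Delta(S)$ and every $\varepsilon>0$, there is an admissible $p\in\mathcal P$ with $\|p-\mu\|\le\varepsilon$ in $C(K)^*$.

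*Proof.* For $f\in C(K)$, put
$$\Phi(f)=\sup_{x\in\Delta(S)}[H(x)-E_xf].$$
This is finite and 1-Lipschitz. Since $H\ge0$ and $\mu$ is a limit of lotteries on $S$, we have $\Phi(f)+\mu(f)\ge0$. Ekeland's principle gives $f$ such that
$$\Phi(f+g)+\mu(g)\ge\Phi(f)-\varepsilon\|g\|\qquad(g\in C(K)).\tag{7}$$

Let $Q_\eta$ be the closure in $\mathcal P$ of
$$\{x\in\Delta(S):H(x)-E_xf\ge\Phi(f)-\eta\}.$$
The function $H$ is concave, being an infimum of affine functions. So $Q=\bigcap_{\eta>0}Q_\eta$ is nonempty, compact and convex.

Fix $g\in C(K)$. For $t>0$, choose $x_t$ within $t^2$ of attaining $\Phi(f+tg)$. Then $x_t\in Q_{2t\|g\|+t^2}$, and
$$\Phi(f+tg)\le\Phi(f)-tE_{x_t}g+t^2.$$
With (7), this gives $E_{x_t}g\le\mu(g)+\varepsilon\|g\|+t$. A cluster point as $t\downarrow0$ is a member $q$ of $Q$ with $q(g)\le\mu(g)+\varepsilon\|g\|$.

Thus no $g$ strictly separates $Q$ from the weak\* compact ball of radius $\varepsilon$ about $\mu$. By Hahn–Banach, these sets share a point $p$. Since $p\in Q$, Lemma 1 applies with the function $f+\Phi(f)$ on $S$. So $p$ is admissible. ∎

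**Proof of D(1).** Apply Lemma 4 with $S=W$. The last assertion follows because $\mathcal P_\sigma$ is closed in total variation. ∎

### 6.2 The σ-compactness criterion

Assume the hypotheses of D(2), and fix a metric on $K$. Countable additivity on $\mathcal F$ means that $p(A_n)\to0$ whenever $A_n\downarrow\varnothing$ in $W$. Equivalently, $p$ vanishes on every compact subset of $K\setminus W$. Analytic sets are universally measurable, so inner regularity gives
$$\mathcal P_\sigma=\{p:p(W)=1\}.$$
The implication (ii)⇒(iii) is trivial.

**Proof of (i)⇒(ii).** In $K$, a difference of compact sets is a countable disjoint union of compact sets. So $W$ is a disjoint union of finitely or countably many nonempty compact sets $C_n$. After splitting them into finitely many relatively clopen pieces, we may assume that their diameters tend to zero if there are infinitely many.

Enumerate $\mathcal F=\{A_k\}$. For any credence $c$, put
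$$\|c\|_2^2=\sum_k2^{-k}c(A_k)^2,\qquad m_n(c)=\inf_{A\supseteq C_n}c(A),\qquad\sigma(c)=\sum_nm_n(c).$$
For coherent $p$ we have $m_n(p)=p(C_n)$. Thus $\sigma(p)\le1$, with equality exactly on $\mathcal P_\sigma$. Define
$$I(c,w)=\|c-v_w\|_2^2-\log m_n(c)+(\sigma(c)-1)^+\qquad(w\in C_n).$$

*Propriety.* For a lottery $x$, the log-sum inequality gives
$$
\begin{aligned}
D(x,c)&=\|x-c\|_2^2+\sum_nx(C_n)\log\frac{x(C_n)}{m_n(c)}+(\sigma(c)-1)^+\\
&\ge\|x-c\|_2^2+\gamma(\sigma(c)).
\end{aligned}\tag{8}
$$
Here $\gamma(u)=(u-1)^+-\log u$ and $\gamma(0)=\gamma(\infty)=\infty$. This function is positive except at $u=1$, where it vanishes. So $I$ is proper. Since $\mathcal P$ is closed for $\|\cdot\|_2$, (8) also shows that $R(c)>0$ for every $c\notin\mathcal P_\sigma$.

*Tameness.* For $p\in\mathcal P_\sigma$, the function $I(p)$ is infinite only on the $p$-null pieces $C_n$.

For joint lower semicontinuity, let $(p_k,w_k)\to(p,w)$ with $w_k\in C_{n_k}$ and $w\in C_n$. We need $\limsup p_k(C_{n_k})\le p(C_n)$. Passing to subsequences, we may assume that $n_k$ is constant or tends to infinity. In the first case $n_k=n$, and the claim holds because $C_n$ is closed. In the second case, $C_{n_k}$ eventually lies in any given clopen neighbourhood of $w$. So the upper limit is at most $p(\{w\})\le p(C_n)$.

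*Strict admissibility.* Let $p\in\mathcal P_\sigma$ and $\sigma_k=\sum_{n\le k}p(C_n)$. For large $k$, choose a lottery $x_k$ with
$$x_k(C_n\cap E)=p(C_n\cap E)/\sigma_k$$
for all $n\le k$ and all atoms $E$ of the algebra generated by $A_1,\dots,A_k$. Then $x_k\to p$ and
$$D(x_k,p)=\|x_k-p\|_2^2-\log\sigma_k\to0.$$
If $I(d)\le I(p)$, then $D(x_k,d)\to0$, and (8) forces $d=p$.

*Strict dominance.* Let $c\notin\mathcal P_\sigma$. Theorem A gives an admissible $p$ with $I(p)+R(c)\le I(c)$. Since $R(p)=0$, we have $p\in\mathcal P_\sigma$.

Choose $\nu\in\mathcal P_\sigma$ giving positive mass to every $C_n$, and put $p'=(1-t)p+t\nu$. Then $I(p')$ is finite everywhere, and
$$I(p')\le I(p)+2t-\log(1-t).$$
For small $t>0$, the credence $p'\in\mathcal P_\sigma$ strictly dominates $c$. ∎

**Proof of (iii)⇒(i).** Let $I$ satisfy (iii), and suppose $W$ is not σ-compact. Take a Cantor set $C$ from Hurewicz's theorem. We construct $p\in\mathcal P_\sigma$ with $I(p)=\infty$ almost surely, contradicting tameness.

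*Step 1. For every nonempty relatively clopen $U\subseteq C$, the function $H$ is unbounded on $\Delta(U\cap W)$.*

Choose $z\in U\setminus W$. The set $U\cap W$ is dense in $U$, so $\delta_z$ is in the closure of $\Delta(U\cap W)$. If $H$ were bounded there, Lemma 4 would give an admissible $p$ with $p(\{z\})\ge1/2$. This contradicts (iii).

*Step 2. For each $N$, the lotteries $y$ on $C\cap W$ with $I(y)>N$ throughout their support are dense in the space $\mathcal P(C)$ of probabilities on $C$.*

Let $U_1,\dots,U_m$ partition $C$ into nonempty clopen sets, and let $\lambda_1,\dots,\lambda_m>0$ sum to one. It suffices to find such a $y$ with $y(U_j)=\lambda_j$ for all $j$.

By Step 1, choose finite sets $S_j\subseteq U_j\cap W$, each carrying a lottery with $H>N$. Put $S=\bigcup_jS_j$. On the simplex of probability vectors $\lambda'$, define
$$\psi(\lambda')=\sup\{H(x):x\in\Delta(S),\ x(S_j)=\lambda'_j\text{ for all }j\}.$$
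This function is concave. It is also finite. Indeed, if $u$ is uniform on $S$, then $H(x)\le\max_SI(u)$, which is finite by tameness.

So $\psi$ has a supporting affine function at the relative interior point $\lambda$. That is, there are numbers $\kappa_j$ with $\psi(\lambda')\le\sum_j\kappa_j\lambda_j'$ for all $\lambda'$, with equality at $\lambda$. Evaluating at the vertices gives $\kappa_j>N$.

Let $f=\kappa_j$ on $S_j$. Choose $x_n\in\Delta(S)$ with $x_n(S_j)=\lambda_j$ and $H(x_n)\to\psi(\lambda)$. We may assume that their weights converge to those of some $y\in\Delta(S)$. Lemma 1 gives $I(y)\le f$ on $S$. On the other hand,
$$E_yI(y)=\lim_nE_{x_n}I(y)\ge\lim_nH(x_n)=E_yf.$$
Hence $I(y)=f>N$ on the support of $y$.

*Step 3.* Let $G_N$ consist of the $p\in\mathcal P(C)$ for which there are an open $O\subseteq K$ and an open neighbourhood $\mathcal O$ of $p$ in $\mathcal P(C)$ such that
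$$p(O)>1-1/N,\qquad I>N\ \text{ on }\ \mathcal O\times(O\cap W).$$
This set is open, since $p\mapsto p(O)$ is lsc. By joint lower semicontinuity it contains the lotteries of Step 2, so it is dense. For each $z\in C\setminus W$, the set $\{p:p(\{z\})<1/N\}$ is also open and dense.

By Baire's theorem, some $p$ belongs to all these countably many sets. Then $p(W)=1$, so $p\in\mathcal P_\sigma$. Also $p\{w:I(p,w)>N\}>1-1/N$ for every $N$. Thus $I(p)=\infty$ almost surely. ∎

For example, D(2) vindicates countable additivity whenever $\mathcal F$ and $W$ are both countable. It rules out a tame vindication for $W=\mathbb R$ with the algebra generated by the half-lines $(-\infty,r)$, $r\in\mathbb Q$. There $K$ is a Cantor space and $K\setminus W$ is countable and dense, so $W$ is not σ-compact by Baire's theorem.

### 6.3 σ-algebras

**Proof of D(3).** Let $c$ be strictly admissible. Then $R(c)=0$, so there is a sequence of lotteries with $D(x_n,c)\to0$. By Lemma 1, every cluster point $p$ of this sequence satisfies $I(p)\le I(c)$, and hence equals $c$. By compactness, $x_n(A)\to c(A)$ for every $A\in\mathcal F$.

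By the Vitali–Hahn–Saks theorem, $c$ is countably additive and absolutely continuous with respect to the discrete probability $\sum_n2^{-n}x_n$. By the Radon–Nikodym theorem, $c$ is discrete.

For the converse, put $I(c)\equiv\infty$ for incoherent $c$, and
$$I(p,w)=-\log\inf_{A\ni w}p(A)\qquad(p\in\mathcal P).$$
The infimum is the mass of the point $w$ under the Radon measure $p$ on $K$. It is upper semicontinuous in $p$, so $I$ is lsc. These masses sum to at most one, so $I$ is proper by the log-sum inequality.

If $p$ is discrete and $I(q)\le I(p)$, then $q$ is coherent and gives each world at least as much mass as $p$ does. So $q=p$. If $p$ is coherent but not discrete, keep its masses at the worlds and move all the remaining mass to one world. The result is discrete and dominates $p$. Incoherent credences are dominated by any $v_w$. So $I$ vindicates the discrete probabilities. ∎

## 7. What remains open

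Theorem C(3) gives broad obstructions to discontinuous strictly proper measures, but it does not characterize the uncountable opinion sets that carry one. The measure constructed for D(2) is not additive, and I do not know exactly which algebras admit an additive vindication of countable additivity.
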